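\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{{\bf P}}
\newcommand{\E}{{\bf E}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\Gnp}{\G_{n,p}}
\newcommand{\cl}[1]{\langle #1\rangle_2}
\newcommand{\clK}[1]{\langle #1\rangle_{K_4}}

\begin{document}

\title{A short proof of the sharp threshold for $K_4$-percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the threshold for
$K_4$-bootstrap percolation on the Erd\H{o}s--R\'enyi graph is
asymptotic to $1/\sqrt{3n\log n}$. The upper bound is due to Angel
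and Kolesnik, and the lower bound to Kolesnik. We prove both, and
also recover the size of the largest clique formed below the threshold.
\end{abstract}

\maketitle

\section{Introduction}\label{S_intro}

Many networks grow by completing small patterns. A familiar example is
triadic closure \cite{G73}: two people with a friend in common tend to
become friends themselves. Bollob\'as \cite{B67} studied a
deterministic rule of this kind, now called {\it $H$-bootstrap
percolation}. Starting from a graph $G$, one adds any edge that is the
only one missing from a copy of $H$, and repeats for as long as
possible. The final graph is denoted by $\langle G\rangle_H$, and $G$
{\it $H$-percolates} if this graph is complete.

Balogh, Bollob\'as and Morris \cite{BBM12} started the process from
the Erd\H{o}s--R\'enyi graph $\Gnp$, and asked for the value of
\[
p_c(n,H)=\inf\{p>0:\P(\langle\Gnp\rangle_H=K_n)\ge1/2\}.
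\]
For $H=K_3$ this is the connectivity threshold. For $H=K_4$ they found
the order of $p_c$. The constant was determined in three papers, two by
Angel and Kolesnik \cite{AK18,AK21} and one by Kolesnik \cite{K22}.
We give a short proof of this result that uses no theorem from any of
these works.

\begin{thm}[\cite{AK18,AK21,K22}]\label{T_K4}
As $n\to\infty$, we have $p_c(n,K_4)\sim1/\sqrt{3n\log n}$.
\end{thm}

\subsection{Outline}\label{S_out}

As in the earlier work, we compare the process with {\it $2$-neighbor
bootstrap percolation}. For a set $I$ of vertices in $G$, let
$\cl{I,G}$ be the set obtained from $I$ by repeatedly adding any vertex
with at least two neighbors in the current set. An edge $f$ of $G$ is a
{\it seed edge} if $\cl{f,G}=V(G)$. If a vertex has two neighbors in a
clique, then the $K_4$-process joins it to the rest of that clique.
Hence
\begin{equation}\label{E_seed}
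\text{$\cl{f,G}$ is a clique in $\clK{G}$, for every edge $f$ of $G$.}
\end{equation}

Throughout, $\alpha>0$ is fixed, $n$ is large, and
\[
p=\sqrt{\alpha/(n\log n)},\qquad \eps=np^2=\alpha/\log n.
\]
We will see that a given pair of vertices grows to size $k$ under the
$2$-neighbor rule with probability roughly
\[
w(k)=\prod_{t=1}^k\phi(\eps t),
\qquad\text{where}\quad
\phi(x)=\begin{cases}xe^{1-x}&0<x\le1\\ 1&x\ge1.\end{cases}
\]
There are $n^{3/2+o(1)}$ edges to start from, so the quantity that
matters is $n^{3/2}w(k)$. Put
\[
\mu(\alpha,\beta)=3/2+\beta\log(\alpha\beta)-\alpha\beta^2/2.
\]
Since $w(k)=k!\,(e\eps)^ke^{-\eps k(k+1)/2}$ for $k\le1/\eps$,
Stirling's formula gives
\begin{equation}\label{E_w}
n^{3/2}w(k)=
\begin{cases}
n^{\mu(\alpha,\beta)+o(1)}&\text{if }k/\log n\to\beta\in(0,1/\alpha)\\
n^{3/2-1/(2\alpha)+o(1)}&\text{if }k\ge1/\eps.
\end{cases}
\end{equation}
The derivative of $\mu$ in $\beta$ is $1+\log(\alpha\beta)-\alpha\beta$,
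so $\mu$ is strictly decreasing. It tends to $3/2$ as $\beta\downarrow0$
and equals $3/2-1/(2\alpha)$ at $\beta=1/\alpha$. For $\alpha<1/3$ it
therefore has a unique zero $\beta_*$, and $\beta_*<1/\alpha$.

By monotonicity in $p$, Theorem~\ref{T_K4} follows from the next
result. Part (i) is the stronger form of the lower bound in \cite{K22},
and part (ii) is from \cite{AK18}.

\begin{thm}\label{T_main}
With high probability the following hold.
\begin{enumerate}[nolistsep,label=(\roman*)]
\item If $\alpha<1/3$, then the clique number of $\clK{\Gnp}$ is
$(\beta_*+o(1))\log n$.
\item If $\alpha>1/3$, then $\Gnp$ has a seed edge, and so
$K_4$-percolates.
\end{enumerate}
\end{thm}

The difficulty in (i) is that cliques also grow by merging with one
another. In \cite{K22}, a percolating graph is reduced to a core by
deleting vertices of degree 2, and the $2$-neighbor growth is started
afresh from the whole core. This calls for delicate counts of graphs by
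size, core size, excess edges and vertices of degree 2. It also needs
the large deviation estimates of \cite{AK21}, and separate arguments
for small and large cores.

We first show that only one kind of merge is needed, that of three
graphs around a triangle, so that excess edges never arise
(Section~\ref{S_CP}). The main idea is then to let the largest of the
three graphs grow by the $2$-neighbor rule until it is stuck, and to
regard the other two as a {\it bridge} that restarts the growth. If the
growth is stuck at size $s$, then $j$ additional vertices improve our
bound on its chance of continuing by a factor $(\eps s)^{-j}$. This
follows from one application of Markov's inequality
(Section~\ref{S_tail}). A crude count, which uses only degrees and the
number of edges, shows that bridges cost more than they gain
(Section~\ref{S_count}). Altogether, the bridges at size $s$ contribute
a factor of $1+O(1/s)$. Multiplying over $s<k$, we find that all merges
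together, of whatever sizes, contribute only a power of $k$.

For the existence of large cliques and of seed edges, we use the second
moment method, as in \cite{AK18}. There the correlations are controlled
by restricting to triangle-free graphs, which then have to be
enumerated. We observe instead that, by symmetry, planting any graph on
$k$ vertices creates on average only $O(k^4)$ new edges that grow to
size $k$ (Section~\ref{S_exist}).

\subsection{Discussion}

Several ingredients come from earlier work. The description of
$\clK{G}$ by merging cliques is from \cite{BBM12}. Kolesnik \cite{K22}
observed that percolating graphs with the least possible number of edges
are built from triangle merges alone; see also Dubin and Peled
\cite{DP26}. Such graphs are called triangle-decomposable in geometric
constraint solving \cite{FH97,FHJ16}, from which we borrow the word
``cluster.'' Also from \cite{K22} are the idea of deleting vertices of
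degree 2, and the remark that after this only shared vertices can have
degree 2 in the graphs being merged. Alternating between growth and
merging is in the spirit of Holroyd's hierarchies \cite{H03}.

The exploration in Section~\ref{S_tail} is that of Scalia-Tomba
\cite{ST85} and Janson, {\L}uczak, Turova and Vallier \cite{JLTV12}.
The exponential order of $w(k)$, and the optimal trajectory behind it,
were found in \cite{AK18,AK21}. Our use of Harris's inequality resembles
the proof of Janson's inequality by Boppana and Spencer \cite{BS89}.

The method is specific to $K_4$. The sharp thresholds for $K_r$ with
$r\ge5$ were found by Bartha, Kolesnik, Kronenberg and Peled
\cite{BKKP25}, and the exponent of $p_c(n,H)$ for general $H$ is
characterized in \cite{KMNPPZ26}.

Apart from elementary facts, we use two standard inequalities.
{\it Chernoff's bound} states that if $X$ is binomial or Poisson with
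mean $\lambda$, then $\P(|X-\lambda|\ge x)\le2e^{-x^2/(3\lambda)}$ for
$0\le x\le\lambda$. {\it Harris's inequality} \cite{H60} states that if
$Z$ is an increasing function of finitely many independent Bernoulli
variables, and $D$ is a decreasing event of positive probability, then
$\E(Z\mid D)\le\E Z$.

\section{The clique process}\label{S_CP}

The clique process of \cite{BBM12} merges either two cliques that share
two vertices, or three cliques that form a triangle. We show that the
second operation is enough. We write $|H|$ for the number of vertices
in a graph $H$, and call this its size.

\begin{defn}
Three graphs \emph{form a triangle} if each two of them have exactly one
vertex in common, and these three vertices, the \emph{corners}, are
distinct. \emph{Clusters} are defined recursively. A single edge is a
cluster, and so is the union of three clusters (its \emph{parts}) that
form a triangle.
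\end{defn}

\begin{lemma}\label{L_cluster}
Let $H$ be a cluster.
\begin{enumerate}[nolistsep,label=(\roman*)]
\item $H$ has $2|H|-3$ edges.
\item Joining a new vertex to two vertices of $H$ gives a cluster.
\item If $|H|\ge3$ and $v$ has degree at most $2$ in $H$, then $v$ has
degree exactly $2$, and $H-v$ is a cluster.
\end{enumerate}
\end{lemma}

\begin{proof}
The parts of $H$ are edge-disjoint and their sizes sum to $|H|+3$, so
(i) follows by induction. For (ii), $H$ and the two new edges form a
triangle.

We prove (iii) by induction on $|H|$, noting that clusters have no
isolated vertices. If $v$ is a corner, then it has degree 1 in each of
the two parts that contain it. By induction these parts are single
edges, so $H-v$ is the third part. If $v$ is not a corner, then it lies
in just one part $A$, and $|A|\ge3$. By induction $v$ has degree 2 and
$A-v$ is a cluster, which forms a triangle with the other two parts.
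\end{proof}

\begin{lemma}\label{L_CP}
Every clique of size at least $2$ in $\clK{G}$ is contained in the
vertex set of a cluster $H\subset G$.
\end{lemma}

\begin{proof}
Call a set a \emph{block} if it is maximal, under inclusion, among the
vertex sets of clusters in $G$. We claim that a cluster $H\subset G$
with two vertices in a block $S$ has all its vertices in $S$.

Let $H$ be a smallest counterexample. It is not an edge, so it has three
parts. Each part either lies in $S$ or meets $S$ in at most one vertex.
At most one part lies in $S$, as otherwise $S$ would contain all three
corners, and hence all three parts. If one part lies in $S$, let $A,B$
be the other two. If none does, let $A,B$ be parts containing the two
given vertices of $S$. In both cases $V(A)\cap S=\{x\}$ and
$V(B)\cap S=\{y\}$ with $x\ne y$. In particular, the corner shared by
$A$ and $B$ is not in $S$. Thus $A$, $B$ and a cluster with vertex set
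$S$ form a triangle. This contradicts the maximality of $S$, and proves
the claim.

Let $F\supset G$ be the graph in which two vertices are adjacent if they
lie in a common block. By the claim, each edge of $F$ lies in a unique
block. Each copy of $K_3$ in $F$ also lies in a block. Otherwise its
edges would lie in three distinct blocks, and clusters on these blocks
would form a triangle, again contradicting maximality. It follows that
each copy of $K_4$ minus an edge in $F$ lies in a block, and so does
each clique of size at least 2 in $F$. The first fact gives
$\clK{G}\subset F$, and the second then gives the lemma.
\end{proof}

\subsection{Consequences}

We next describe how a cluster that is stuck under the $2$-neighbor rule
arises from a smaller one.

\begin{defn}
A \emph{droplet} of $G$ is the vertex set $T$ of a cluster in $G$ such
that $\cl{T,G}=T$. A droplet is \emph{$k$-minimal} if it is minimal,
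under inclusion, among the droplets of size at least $k$.
\end{defn}

By Lemma~\ref{L_cluster}(ii), $\cl{V(H),G}$ is a droplet for every
cluster $H\subset G$. So, by Lemma~\ref{L_CP}, if $\clK{G}$ has a clique
of size $k\ge2$, then $G$ has a $k$-minimal droplet. Note also that
every droplet of size exactly $k$ is $k$-minimal.

\begin{defn}
Let $S,U$ be disjoint sets of vertices. An \emph{$(S,U)$-bridge} is a
pair of clusters $(A,B)$ such that:
\begin{enumerate}[nolistsep,label=(\roman*)]
\item $A$, $B$ and the complete graph on $S$ form a triangle, and
$U=V(A\cup B)\setminus S$.
\item Apart from the corners, all vertices of $A\cup B$ have degree at
least 3 in $A\cup B$.
\item $4\le|A|\le|S|$ and $|B|\le|S|$.
\end{enumerate}
\end{defn}

Here $|U|=|A|+|B|-3$. Hence, by Lemma~\ref{L_cluster}(i), a bridge has
exactly $2|U|$ edges. None of them lies inside $S$.

\begin{lemma}\label{L_bridge}
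Let $T$ be a $k$-minimal droplet of $G$. Then either:
\begin{enumerate}[nolistsep,label=(\roman*)]
\item $T=\cl{f,G}$ for some edge $f$ of $G$, or
\item $T=\cl{S\cup U,G}$ for some disjoint sets $S,U$ such that $|S|<k$,
$S$ is a droplet of $G-U$, and $G$ contains an $(S,U)$-bridge.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\subset G$ be a smallest cluster with $\cl{V(H),G}=T$. If $H$ is
an edge, then (i) holds. Otherwise, by Lemma~\ref{L_cluster}(iii) and
the choice of $H$, all degrees in $H$ are at least 3. Let $H_0,A,B$ be
its parts, with $|H_0|\ge|A|\ge|B|$. If $|A|=2$, then the corner shared
by $A$ and $B$ has degree 2. If $|A|=3$, then so does the vertex of $A$
that is not a corner. Hence $|A|\ge4$.

Put $U=V(H)\setminus V(H_0)$ and $S=\cl{V(H_0),G-U}$. Then $S$ is a
droplet of $G-U$, and $(A,B)$ is an $(S,U)$-bridge. Since
$V(H)\subset S\cup U\subset T$, we have $\cl{S\cup U,G}=T$. Finally, $S$
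is contained in the droplet $\cl{V(H_0),G}$, which is a proper subset of
$T$ by the choice of $H$. As $T$ is $k$-minimal, $|S|<k$.
\end{proof}

\section{Combinatorial bounds}\label{S_count}

Let $M(s,j)$ be the number of $(S,U)$-bridges, for given sets with
$|S|=s$ and $|U|=j$. The following is the only enumeration that we need.

\begin{lemma}\label{L_count}
There is an absolute constant $\kappa$ such that, for all $s\ge2$,
\[
\sum_j\frac{M(s,j)}{j!\,s^j}\le\frac{\kappa}{s}.
\]
\end{lemma}

\begin{proof}
For $a\ge2$, let $r_a$ be the number of graphs on $\{1,\dots,a\}$ with
$\ell=2a-3$ edges in which the vertices $3,\dots,a$ have degree at least
3. Listing the edges of such a graph, in any order and with any
orientations, gives $2^\ell\ell!$ words of length $2\ell$ in which each
of the letters $3,\dots,a$ appears at least three times. The number of
all such words is $(2\ell)!$ times the coefficient of $x^{2\ell}$ in
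\[
e^{2x}(e^x-1-x-x^2/2)^{a-2}.
\]
This series has non-negative coefficients. Evaluating it at $x=3$, where
$e^3-17/2<12$, and using Stirling's formula, we obtain
\[
r_a\le\frac{(2\ell)!}{2^\ell\ell!}\cdot\frac{e^6\,12^{a-2}}{3^{2\ell}}
=O\big((4a/e)^{2a-3}(4/27)^a\big).
\]
Since $(a-2)!\ge a^{a-2}e^{-a}$ and $64/(27e)<0.88$, it follows that
\begin{equation}\label{E_r}
\frac{r_a}{(a-2)!}
=O\Big(a^{a-1}\Big(\frac{64}{27e}\Big)^a\Big)
=O\big((0.9a)^{a-2}\big).
\end{equation}

Consider bridges with $|A|=a$ and $|B|=b$, so that $j=(a-2)+(b-2)+1$.
There are at most $s^2$ choices for the two corners in $S$. There are
$j!/((a-2)!(b-2)!)$ ways to divide $U$ into the third corner, the rest
of $A$ and the rest of $B$. There are then at most $r_ar_b$ choices for
the edges. Therefore
\[
\sum_j\frac{M(s,j)}{j!\,s^j}
\le s\sum_{a=4}^s\frac{r_a}{(a-2)!\,s^{a-2}}
\sum_{b=2}^s\frac{r_b}{(b-2)!\,s^{b-2}}.
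\]
By \eqref{E_r}, the terms in the sum over $b$ are $O(0.9^b)$. Those in
the sum over $a$ are $O(0.9^aa^2/s^2)$, since $(a/s)^{a-2}\le(a/s)^2$
for $4\le a\le s$. So the right hand side is $O(1/s)$.
\end{proof}

\section{Tail estimates}\label{S_tail}

We explore the $2$-neighbor growth one vertex at a time, as in
\cite{ST85,JLTV12}. Let $G=\G_{m,p}$ with $m\le n$, and let $I$ be a
fixed non-empty set of vertices. We keep a list $v_1,v_2,\dots$, which
at first consists of the elements of $I$ in some fixed order. In step
$t$, we examine the pairs $v_tu$ for all unlisted $u$, and append each
such $u$ that now has two neighbors among $v_1,\dots,v_t$. We stop after
step $t$ if the list has only $t$ entries. The final list is $\cl{I,G}$.

No pair is examined twice. We may therefore give each $u\notin I$ its
own infinite sequence of independent trials with success probability
$p$, and use the $t$th trial to decide the pair $v_tu$. Let $\tau_u$ be
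the time of the second success. The $\tau_u$ are independent, with
\begin{equation}\label{E_tau}
\P(\tau_u=t)=(t-1)p^2(1-p)^{t-2},\qquad t\ge2.
\end{equation}
The vertex $u$ is appended in step $\tau_u$, if the exploration lasts
that long. Writing $N(t)=\#\{u\notin I:\tau_u\le t\}$, we have
\begin{equation}\label{E_stop}
|\cl{I,G}|=\min\{t\ge1:|I|+N(t)=t\}.
\end{equation}

\subsection{Upper estimates}

The next lemma bounds the effect of adding $j$ vertices to a set that is
stuck. The quantities $\eps$ and $w$ are still defined in terms of $n$.

\begin{lemma}\label{L_upper}
Let $G=\G_{m,p}$ with $m\le n$, and let $1\le s<k\le1/\eps$. Fix disjoint
sets of vertices $S,U$ with $|S|=s$ and $|U|=j$. Let $D$ be the event
that no vertex outside $S\cup U$ has two neighbors in $S$. Then
\[
\P\big(|\cl{S\cup U,G}|\ge k\bigm|D\big)
\le(\eps s)^{-j}\,\frac{w(k)}{w(s)}.
\]
\end{lemma}

\begin{proof}
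Explore from $I=S\cup U$, listing $S$ first. Then $D$ is the event that
all $\tau_u>s$, so the $\tau_u$ remain independent given $D$. Put
$z(t)=1/(\eps t)$ for $t\le k$ and $z(t)=1$ for $t>k$. Note that $z$ is
non-increasing and at least 1. Let $X=\prod_{u\notin I}z(\tau_u)$.

If the list reaches length $k$, then $\tau_{v_t}<t$ for all
$s+j<t\le k$, and so
\[
X\ge\prod_{t>s+j}z(t)\ge z(s)^{-j}\prod_{t>s}z(t)
=(\eps s)^j\prod_{t=s+1}^k\frac1{\eps t}.
\]
On the other hand, $\P(\tau_u>s)\ge(1-p)^{s-1}$, so \eqref{E_tau} gives
$\P(\tau_u=t\mid D)\le tp^2=\eps t/n$ for $t>s$. Hence
\[
\E(X\mid D)
\le\Big(1+\frac1n\sum_{t=s+1}^k\eps t\,(z(t)-1)\Big)^n
\le\prod_{t=s+1}^ke^{1-\eps t}.
\]
Markov's inequality completes the proof.
\end{proof}

\subsection{Lower estimates}

Put $k_*=\lceil\log^{3/2}n\rceil$. We show that $w(k)$ is also a lower
bound for the growth of a pair, up to a factor $n^{o(1)}$, and that a
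pair which reaches size $k_*$ is very unlikely to stop.

\begin{lemma}\label{L_lower}
Let $f$ be a fixed pair of vertices. Then:
\begin{enumerate}[nolistsep,label=(\roman*)]
\item $\P(|\cl{f,\Gnp}|\ge k)\ge n^{-o(1)}w(k)$, uniformly in
$2\le k\le k_*$.
\item $\P(k_*\le|\cl{f,\Gnp}|<n)=o(n^{-2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $L=\lceil\log^{3/4}n\rceil$ and $h=\lfloor k/L\rfloor\le L$. Let
$Q$ be the event that at least $2L$ of the $\tau_u$ equal 2 and, for
each $1\le i\le h$, at least $L$ of them lie in $(iL,(i+1)L]$. On $Q$ we
have $N(t)\ge t$ for all $2\le t\le(h+1)L$, and so $|\cl{f,\Gnp}|\ge k$
by \eqref{E_stop}.

Replace the number $n-2$ of variables $\tau_u$ by an independent Poisson
number with mean $n-n^{2/3}$. Additional variables can only help $Q$. So
this raises $\P(Q)$ by at most the probability that the Poisson number
exceeds $n-2$, which is $e^{-\Omega(n^{1/3})}$. This error is
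negligible, as $w(k)\ge w(k_*)=n^{-O(1)}$ by \eqref{E_w}.

The $h+1$ counts in the definition of $Q$ are now independent Poisson
variables. The first has mean $(1-o(1))\eps$, and so equals $2L$ with
probability $e^{-O(L\log L)}$. By \eqref{E_tau}, the count in
$(iL,(i+1)L]$ has mean at least $\gamma\eps iL^2$, where
\[
\gamma=(1-n^{-1/3})(1-p)^{k+L}=1-O(n^{-1/3}).
\]
For $x\le1$, a Poisson variable with mean $xL$ equals $L$ with
probability $\phi(x)^L(L/e)^L/L!\ge\phi(x)^L/(eL)$. By monotonicity in
the mean, for any $x>0$, a Poisson variable with mean at least $xL$ is
at least $L$ with probability at least $\phi(x)^L/(eL)$. Since
$\phi(\gamma x)\ge\gamma\phi(x)$, and $\phi$ is non-decreasing and at
most 1, we obtain
\[
\P(Q)\ge e^{-O(L\log L)}\prod_{i=1}^h\frac{\gamma^L\phi(\eps iL)^L}{eL}
\ge e^{-O(L\log L)}w(hL)\ge n^{-o(1)}w(k).
\]

(ii) If $|\cl{f,\Gnp}|=t$, then $N(t)=t-2$ by \eqref{E_stop}. By
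\eqref{E_tau}, we have $\P(\tau_u\le t)=\Omega(\min\{1,t^2p^2\})$, so
$N(t)$ is binomial with mean $\Omega(\min\{n,\eps t^2\})$. Since
$\eps k_*\to\infty$, this mean is at least $2t$ for all
$k_*\le t\le n^{2/3}$. By Chernoff's bound, these $t$ contribute at most
$\sum_{t\ge k_*}2e^{-t/6}=o(n^{-2})$. If instead $n^{2/3}<t<n$, then
some $\tau_u$ exceeds $n^{2/3}$. This has probability at most
$2n(1-p)^{\lfloor n^{2/3}/2\rfloor}=o(n^{-2})$.
\end{proof}

\section{Proof of Theorem~\ref{T_main}}\label{S_proof}

The theorem follows from two matching bounds, proved in
Sections~\ref{S_none} and~\ref{S_exist}.

\begin{prop}\label{P_none}
For $2\le k\le1/\eps$, the probability that $\clK{\Gnp}$ has a clique of
size $k$ is at most $k^\kappa p^{-3}w(k)$.
\end{prop}

\begin{prop}\label{P_exist}
For $2\le k\le k_*$, the probability that $\Gnp$ has no edge $f$ with
$|\cl{f,\Gnp}|\ge k$ is at most $n^{-3/2+o(1)}/w(k)$.
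\end{prop}

\begin{proof}[Proof of Theorem~\ref{T_main}]
Let $\alpha<1/3$, and let $\delta>0$ be small enough that
$\beta_*\pm\delta\in(0,1/\alpha)$. Note that $p^{-3}=n^{3/2+o(1)}$. By
Proposition~\ref{P_none} and \eqref{E_w}, $\clK{\Gnp}$ has a clique of
size $\lceil(\beta_*+\delta)\log n\rceil$ with probability at most
$n^{\mu(\alpha,\beta_*+\delta)+o(1)}\to0$. By Proposition~\ref{P_exist},
\eqref{E_seed} and \eqref{E_w}, it fails to have one of size
$\lceil(\beta_*-\delta)\log n\rceil$ with probability at most
$n^{-\mu(\alpha,\beta_*-\delta)+o(1)}\to0$. This proves (i).

Now let $\alpha>1/3$, so that $3/2-1/(2\alpha)>0$. By
Proposition~\ref{P_exist} and \eqref{E_w}, with high probability some
edge $f$ has $|\cl{f,\Gnp}|\ge k_*$. By Lemma~\ref{L_lower}(ii) and a
union bound, with high probability every such edge is a seed edge.
Together with \eqref{E_seed}, this proves (ii).
\end{proof}

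\subsection{No large cliques}\label{S_none}

\begin{proof}[Proof of Proposition~\ref{P_none}]
Let $\rho_k$ be the maximum, over $m\le n$, of the expected number of
$k$-minimal droplets of $G=\G_{m,p}$. It suffices to show that
$\rho_k\le k^\kappa p^{-3}w(k)$. We count the droplets of the two types
in Lemma~\ref{L_bridge}.

For type (i), we apply Lemma~\ref{L_upper} with $s=j=1$, in which case
$D$ always holds. The set $\cl{f,G}$ does not depend on whether the pair
$f$ is an edge, and $w(1)\ge\eps$. So the expected number of droplets of
this type is at most
\[
n^2p\cdot\eps^{-2}w(k)=p^{-3}w(k).
\]

For type (ii), fix disjoint sets $S,U$ with $|S|=s<k$ and $|U|=j$, and
an $(S,U)$-bridge $(A,B)$. The set $S$ is a droplet of $G-U$ if and only
if it is the vertex set of a cluster in $G$ and the event $D$ of
Lemma~\ref{L_upper} holds. The three events
\[
\{S\text{ is the vertex set of a cluster}\},\qquad
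\{A\cup B\subset G\},\qquad
D\cap\{|\cl{S\cup U,G}|\ge k\}
\]
are independent. Indeed, the first depends on the pairs inside $S$, the
second on the other pairs inside $S\cup U$, and the third on the
remaining pairs. By Lemma~\ref{L_upper}, the probability that all three
occur is at most
\[
\P(S\text{ is a droplet of }G-U)\cdot
p^{2j}\,(\eps s)^{-j}\,\frac{w(k)}{w(s)}.
\]
For each $U$, the sum of the first factor over all $S$ of size $s$ is at
most $\rho_s$, because $G-U$ is distributed as $\G_{m-j,p}$. There are
at most $n^j/j!$ choices for $U$, and $M(s,j)$ for the bridge. Since
$n^jp^{2j}=\eps^j$, Lemma~\ref{L_count} shows that the expected number
of droplets of type (ii) is at most
\[
\sum_{s=2}^{k-1}\rho_s\,\frac{w(k)}{w(s)}\sum_j\frac{M(s,j)}{j!\,s^j}
\le w(k)\sum_{s=2}^{k-1}\frac{\kappa}{s}\cdot\frac{\rho_s}{w(s)}.
\]

Thus the numbers $x_k=p^3\rho_k/w(k)$ satisfy
$x_k\le1+\sum_{s=2}^{k-1}(\kappa/s)x_s$ for $2\le k\le1/\eps$. By
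induction,
\[
x_k\le\prod_{s=2}^{k-1}(1+\kappa/s)\le k^\kappa.\qedhere
\]
\end{proof}

\subsection{Edges that grow large}\label{S_exist}

Let $2\le k\le k_*$. For a graph $G$ on $\{1,\dots,n\}$, let $Z(G)$ be
the number of edges $f$ of $G$ with $|\cl{f,G}|\ge k$. This is an
increasing function of $G$. From now on $G=\Gnp$ and $Z=Z(G)$. We first
show that planting a small graph has little effect on $\E Z$.

\begin{lemma}\label{L_plant}
Uniformly over all graphs $H\subset K_n$ of size $k$, we have
\[
\E Z(G\cup H)\le\E Z+O(k^4).
\]
\end{lemma}

\begin{proof}
For distinct vertices $x,y$, let $W_{xy}$ be the number of edges $f$ of
$G$ such that $\cl{f,G}$ has size less than $k$, contains $x$, and
contains a neighbor of $y$ in $G$. Let $\Delta$ be the maximum degree of
$G$. There are at most $n\Delta$ edges, and each is counted for at most
$k^2\Delta$ pairs $(x,y)$. So $\sum_{x\ne y}W_{xy}\le nk^2\Delta^2$.
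Chernoff's bound gives $\E\Delta^2=O(n^2p^2)$. By symmetry, it follows
that
\[
\E W_{xy}=O(k^2np^2)=O(k^2).
\]

Suppose that $f$ is counted by $Z(G\cup H)$ but not by $Z(G)$, and is
not an edge of $H$. Then $f$ is an edge of $G$, and $T=\cl{f,G}$ has
size less than $k$. Some $v\notin T$ has two neighbors $x,x'\in T$ in
$G\cup H$. The edges $vx,vx'$ are not both in $G$, so we may assume that
$vx$ is in $H$. If $vx'$ is in $G$, put $y=v$. Otherwise $vx'$ is in
$H$, and we put $y=x'$, noting that every vertex of $T$ has a neighbor
in $T$ in the graph $G$. In both cases, $x,y$ are distinct vertices of
$H$, and $f$ is counted by $W_{xy}$. Therefore
\[
Z(G\cup H)\le Z(G)+k^2+\sum_{x\ne y\in V(H)}W_{xy},
\]
and the lemma follows by taking expectations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P_exist}]
For a pair $f$, let $H_{f,1},H_{f,2},\dots$ be the subgraphs of $K_n$ of
size $k$ that have $f$ as a seed edge. Then $f$ is counted by $Z$ if and
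only if $G$ contains one of them. Let $B_{f,i}$ be the event that
$H_{f,i}$ is the first one contained in $G$, so that
$\E Z=\sum_{f,i}\P(B_{f,i})$. We omit any of these events that are empty.

Given that $H_{f,i}\subset G$, the other edges are independent, and
$B_{f,i}$ is a decreasing event in these edges. By Harris's inequality
and Lemma~\ref{L_plant},
\[
\E(Z\mid B_{f,i})\le\E Z(G\cup H_{f,i})\le\E Z+O(k^4).
\]
Hence
\[
\E Z^2=\sum_{f,i}\P(B_{f,i})\,\E(Z\mid B_{f,i})
\le(\E Z)^2+O(k^4)\,\E Z,
\]
and Chebyshev's inequality gives $\P(Z=0)=O(k^4)/\E Z$. Finally,
$k^4=n^{o(1)}$ and, by Lemma~\ref{L_lower}(i),
\[
\E Z=\binom n2p\,\P(|\cl{f,G}|\ge k)\ge n^{3/2-o(1)}w(k).\qedhere
\]
\end{proof}

\end{document}
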